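# Chaotic Behaviors of Two Colliding Harmonic Oscillators above the Energy Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the collision threshold $E_c$ of two harmonic oscillators is a sharp threshold for chaos. For arbitrary masses and every irrational ratio of frequencies, the system has a topological horseshoe at every energy between $E_c$ and the energy $E_+$ at which the last collision-free torus disappears. No small parameter, genericity assumption or Diophantine condition is needed. On a compact set of parameters in this range, only finitely many rational ratios can be exceptional. We also prove that the mean of the largest Lyapunov exponent grows at most logarithmically with the ratio of stiffnesses, uniformly in the energy. The linear law suggested by earlier numerical work can therefore hold only on a vanishing fraction of the energy surface.

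## I. Introduction

Elastic collisions can turn very simple motions into chaotic ones. This has been proved for dispersing billiards [1], for particles bouncing on moving walls [2], and for billiards with attracting centres [3]. Two colliding harmonic oscillators have no curved wall, no moving wall and no singular force, and their free motion is linear. Their Hamiltonian is

$$
H=\frac{P_1^2}{2m_1}+\frac{k_1}{2}(x_1+b)^2+\frac{P_2^2}{2m_2}+\frac{k_2}{2}(x_2-b)^2,\qquad x_1\le x_2, \tag{1}
$$

with $b>0$ and an elastic collision at $x_1=x_2$. The frequencies are $\omega_i=\sqrt{k_i/m_i}$.

Zheng, Su and Zhang [4] studied this system for equal masses and computed the threshold $E_c$ for collisions. From numerical Poincaré sections they concluded that the motion is nonintegrable above $E_c$, and that near $E_c$ irrational ratios $\omega_1/\omega_2$ give chaotic orbits. They also reported that, in some chaotic regions, the largest Lyapunov exponent is proportional to $k_1/k_2$. We know of no proof of chaos for this system.

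The natural source of instability is the square-root singularity of grazing collisions [5]. Kryzhevich [6] obtained horseshoes near a grazing *periodic orbit*, under conditions on its linearization. Pnueli and Rom-Kedar [7] treated a grazing *torus* in near-integrable systems. They bounded the surrounding band by KAM curves and explored its interior numerically. Lamba [8] observed numerically that invariant curves are destroyed when they cross the grazing curve. This is not automatic, since successive singularities can cancel, as Hénon and Wisdom [9] found for an oval billiard.

In this paper we prove that horseshoes accumulate on the grazing torus of eq. (1), whatever cancellations occur. We first show that, without a horseshoe, there would be invariant curves of all rotation numbers in an interval. For smooth twist maps this is Angenent's theorem [10]. Our map is neither smooth nor strictly twisting, so we give a proof, using Aubry–Mather theory [11,12] and Mather's device of changing the action inside a gap [13]. The main new step is to show that such a family of curves cannot cross the grazing curve. It uses the second variation, in the spirit of converse KAM theory [14].

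The horseshoes are obtained in Sec. II and the Lyapunov exponent is bounded in Sec. III. Section IV compares the results with Ref. [4] and lists what remains open.

## II. The Nearly Grazing Case

Between collisions we have

$$
x_1+b=a_1\cos\varphi_1,\qquad x_2-b=-a_2\cos\varphi_2,\qquad \dot\varphi_i=\omega_i,\qquad 2E=k_1a_1^2+k_2a_2^2 .
$$

A torus with $a_1+a_2<2b$ is free of collisions, and we call a torus with $a_1+a_2=2b$ *grazing*. The energy of the grazing tori has minimum and supremum

$$
E_c=\frac{2b^2k_1k_2}{k_1+k_2},\qquad E_+=2b^2\max(k_1,k_2). \tag{2}
$$

The minimum is attained at $k_1a_1=k_2a_2$. For $E\le E_c$ no momentum is exchanged, and the system is integrable.

By a *horseshoe* we mean a compact set, invariant under an iterate of a Poincaré map, on which this iterate has the full shift on two symbols as a continuous factor. A horseshoe gives the flow positive topological entropy.

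**Theorem 1.** *If $\omega_1/\omega_2$ is irrational, the system has a horseshoe at every energy $E_c<E<E_+$. Horseshoes exist in every neighborhood of each grazing torus with $a_1,a_2>0$ at that energy.*

*Moreover, on any compact set of positive parameters $(m_1,m_2,k_1,k_2,b,E)$ satisfying $E_c<E<E_+$, a horseshoe exists unless $\omega_1/\omega_2$ belongs to a finite set of rational numbers.*

### A. The Poincaré map

Fix a grazing torus with $a_1,a_2>0$ at an energy $E_c<E<E_+$. Reflecting the line and exchanging the labels if necessary, we may assume $k_1a_1<k_2a_2$. Let $J_1$ be the action of the first oscillator and $J_1^0$ its value on this torus. Put $\alpha=\omega_1/\omega_2$ and

$$
\theta=\frac{\varphi_1-\alpha\varphi_2}{2\pi}\pmod 1,\qquad I=2\pi(J_1-J_1^0),\qquad -\pi\le\varphi_2\le\pi .
$$

Both quantities are constant in free flight, and the symplectic form on the energy surface is $dI\wedge d\theta$. While $\varphi_2$ runs from $-\pi$ to $\pi$, a collision may change $(\theta,I)$ into $(u,I')$. The Poincaré map of the section $\varphi_2=\pi$ is then

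$$
F(\theta,I)=(u+\alpha,I').
$$

For small $I$, collisions occur only near $\varphi_1=\varphi_2=0$, on the surface $\Sigma$ given by $a_1\cos\varphi_1+a_2\cos\varphi_2=2b$. At fixed energy,

$$
\frac{d(a_1+a_2)}{dI}=\frac{\omega_1}{2\pi}\Big(\frac1{k_1a_1}-\frac1{k_2a_2}\Big)>0 .
$$

On $\Sigma$, therefore, $I$ is an analytic function of $(\varphi_1,\varphi_2)$ with a nondegenerate minimum $0$ at the origin.

The total momentum $W=P_1+P_2$ and the relative velocity $v=\dot x_1-\dot x_2$ are also coordinates on $\Sigma$, and a collision replaces $v>0$ by $-v$. To first order,

$$
2\pi\theta=-\omega_1\Big(\frac{P_1}{k_1a_1}+\frac{P_2}{k_2a_2}\Big),
$$

so that $\partial\theta/\partial W<0$ and $\partial\theta/\partial v<0$. Hence $\theta=\theta(W,v)$ and $u=\theta(W,-v)$ are analytic coordinates on $\Sigma$. A collision exchanges them, and $v>0$ means $u>\theta$. If $I=\Phi(\theta,u)$, then $I'=\Phi(u,\theta)$.

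On $\Sigma$ the symplectic form is $dW\wedge dx$, where $x=x_1=x_2$ is even in $v$ by the energy equation. The form is thus invariant under the collision and vanishes at $v=0$. The first property says that $I'du-Id\theta$ is closed. The second says that $\Phi_u=0$ for $u=\theta$. With $G(\theta)=\Phi(\theta,\theta)$, integration gives

$$
I=-h_\theta,\qquad I'=h_u,\qquad h(\theta,u)=\int_\theta^uG(s)\,ds+y^3B(\theta,u),\qquad y=u-\theta>0. \tag{3}
$$

Here $G$ and $B$ are analytic. Since the minimum of $\Phi$ is nondegenerate, $G(0)=G'(0)=0$, $G''(0)>0$ and $B(0,0)>0$.

If $I>G(\theta)$, there is exactly one collision in the passage, described by eq. (3). Otherwise $u=\theta$ and $I'=I$. We call $y$ the *jump* and the graph $\Gamma$ of $G$ the *grazing curve*. A step is *grazing* if $I=G(\theta)$.

We now extend the map to the whole cylinder. Extend $G$ to a smooth $1$-periodic function which is positive off the integers. Cut $B$ off to the constant $B(0,0)$ outside a disc of small radius $r$, and extend it so that $B(\theta+1,u+1)=B(\theta,u)$. The first derivatives of $B$ are $O(1)$, and its second derivatives are $O(1/r)$. Hence $h_{\theta u}=-6yB(1+O(r))<0$ for all $y>0$.

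Finally put $h=y^2$ for $y\le0$. Then $h$ is continuous and nonnegative, and $h_u$ is nonincreasing in $\theta$. Therefore

$$
h(\theta,u)+h(\theta',u')\le h(\theta,u')+h(\theta',u)\qquad(\theta\le\theta',\ u\le u'). \tag{4}
$$

The relations $I=-h_\theta$, $I'=h_u$ for $y\ne0$, together with $u=\theta$, $I'=I$ for $0\le I\le G(\theta)$, define a homeomorphism $F$ of the cylinder.

Choose $0<I_*<\max G$ so small that all grazing or colliding steps with $I<I_*$ or $I'<I_*$ lie where $h$ is the original analytic function. The orbits of $F$ in the strip $0\le I<I_*$ are then true orbits of the oscillators.

### B. $A(c)$ versus $c$

For a real sequence $(\theta_j)_{j\in\mathbb Z}$ put $y_j=\theta_{j+1}-\theta_j-\alpha$ and $h_j=h(\theta_j,\theta_j+y_j)$. The *$c$-action* of a finite segment is $\sum(h_j-cy_j)$. The sequence is a *$c$-minimizer* if each segment has the least $c$-action among segments of the same length with the same end points modulo $1$.

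Since $h$ is continuous, periodic and superlinear in $y$, minimizers exist and have bounded jumps. Limits of $c_n$-minimizers with $c_n\to c$ are $c$-minimizers.

The end points of a segment can be moved modulo $1$ at a bounded cost. The least $c$-action of $n$ steps is therefore additive in $n$ up to a bounded error. It equals $-nA(c)+O(1)$, whether or not the end points are prescribed modulo $1$. The function $A$ is convex, with $A\ge0$ and $A(0)=0$.

Evaluating the $c'$-action on a $c$-minimal segment gives

$$
(c'-c)\sum y_j\le n\,[A(c')-A(c)]+O(1). \tag{5}
$$

Thus the mean jump of a long $c$-minimal segment lies, up to $o(1)$, between the one-sided derivatives of $A$ at $c$. If $c>0$ and $A(c)>0$, it is bounded below by a positive constant.

**Lemma 1.**

*(a) A minimizer with a positive jump is an orbit of $F$ in $I>0$, with infinitely many positive jumps in both directions of time. Two such minimizers, possibly with different $c$, cannot satisfy $\theta_i<\theta'_i$, $\theta_j>\theta_j'$ and $\theta_l<\theta_l'$ with $i<j<l$.*

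*(b) $A$ is differentiable wherever its right derivative is positive.*

*(c) There is $c_0>0$, independent of $\alpha$, such that $I_j<I_*/2$ on every $c$-minimizer with $0<c\le c_0$ and $A(c)>0$.*

*Proof.* (a) Let $y_i>0$, with landing point $u=\theta_i+y_i$ and outgoing momentum $I=h_u>G(u)$. Suppose $y_{i+1}=\dots=y_j=0$. Moving $\theta_{i+1},\dots,\theta_j$ to the left by $\varepsilon$ changes the action by $\varepsilon(G(\theta_j)-I)+o(\varepsilon)$. Hence $I\le G(\theta_j)$.

The rotation by $\alpha$ returns arbitrarily close to $u$, so the later jumps cannot all vanish. At the next nonzero jump, stationarity gives $-h_\theta=I>0$, so that jump is positive. The same argument applies backward, and the sequence is an orbit.

If the three inequalities held, the pointwise minimum and maximum on $[i,l]$ would have the end points of $\theta$ and $\theta'$ respectively. By eq. (4), the minimum would have the same action as $\theta$. Inserting it into $\theta$ gives a minimizer, hence an orbit, with the same past as $\theta$ but a different value at time $j$. This is impossible.

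(b) Let $U(\theta)$ be the infimum of ($c$-action $+\,nA(c)$) over all segments, of any length $n\geq1$, ending at $\theta$ modulo $1$. This function is bounded and upper semicontinuous. The defects

$$
d_j=h_j-cy_j+A(c)+U(\theta_j)-U(\theta_{j+1})
$$

are nonnegative and have bounded sum along any $c$-minimizer. They therefore vanish almost surely for every shift-invariant probability measure on $c$-minimizers. Conversely, a sequence with zero defects is a $c$-minimizer.

Take limits of invariant measures on $c'$-minimizers as $c'\to c$ from either side. By eq. (5), their mean jumps are the two one-sided derivatives of $A$. If these differ and the larger is positive, the ergodic theorem gives two sequences with zero defects and different mean jumps, the larger being positive.

By eq. (4), their pointwise minimum also has zero defects. It agrees with the faster sequence in the far past and with the slower one in the far future. This contradicts (a).

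(c) Any end points modulo $1$ can be joined by $n$ equal nonpositive jumps of total size less than $1$. So a minimal segment of $n$ steps has $c$-action at most $1/n+c$. A single step has $c$-action at least $-O(c^{3/2})$. By lengthening a given segment by $\lceil1/c\rceil$ steps, we find that *every* segment of a $c$-minimizer has $c$-action at most $O(\sqrt c)$. In particular $y_j=O(c^{1/6})$.

By eq. (3), $I_{j+1}-I_j=O(y_j)$ and $h_j=y_j(I_j+O(y_j))$. Suppose $I_i\ge I_*/2$. Take the shortest segment starting at $i$ whose total jump exceeds a small fixed $d_0>0$. It exists because the mean jump is positive. Along it $I\ge I_*/4$, so its $c$-action is at least $d_0I_*/8$. This is impossible for small $c$. ∎

Choose $\delta>0$ such that $G<c_0/2$ on $[-2\delta,2\delta]$. Our only arithmetic assumption is

$$
\alpha\ \text{is irrational, or is rational with reduced denominator greater than }1/\delta. \tag{6}
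$$

Every orbit of the rotation then enters $[-\delta,\delta]$ within a bounded time. Making a small fixed jump at each such visit gives a negative $c_0$-action per unit time. Hence $A(c_0)>0$.

By Lemma 1(b), $A'$ increases continuously from $0$ to $A'(c_0)$ on the part of $[0,c_0]$ where $A>0$. For $\alpha<\rho<\alpha+A'(c_0)$, let $c(\rho)$ be the least $c$ with $A'(c)=\rho-\alpha$. The function $c(\rho)$ is continuous from the left, and $A$ is not affine in any neighborhood of $c(\rho)$.

The $c(\rho)$-minimizers form a compact invariant set $M_\rho$ of true orbits, all with rotation number $\rho$.

### C. The invariant curves

From now on we assume eq. (6) and suppose, for contradiction, that **$F$ has no horseshoe in the strip $0\le I<I_*$**.

**Lemma 2.** *Each $M_\rho$ projects onto the whole $\theta$-circle.*

*Proof.* Otherwise it misses a closed arc. Take a smooth function $\chi$ with $\chi(\theta+1)=\chi(\theta)+1$ whose derivative is supported inside this arc. Put $c=c(\rho)$. For any sequence of signs $\sigma_j$, subtract

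$$
\varepsilon\sigma_j[\chi(\theta_{j+1})-\chi(\theta_j)]
$$

from the $j$th term of the $c$-action, and take a minimizer of the new action.

As $\varepsilon\to0$, every limit of such minimizers, with any signs and time shifts, is a $c$-minimizer. So for small $\varepsilon$ they all avoid the arc, and have a positive jump in every window of some fixed length. The added terms are locally constant along them. The variations used in Lemma 1(a) therefore show that they are orbits of $F$. By the same limit argument and Lemma 1(c), they lie in $I\le3I_*/4$.

Fix such an $\varepsilon$, and let the signs be constant on consecutive blocks of $N$ steps. Since $\chi(\theta)-\theta$ is periodic, a block with sign $\pm$ is a minimal segment for $c\pm\varepsilon$. By eq. (5), its mean jump tends uniformly to $A'(c\pm\varepsilon)$ as $N\to\infty$. These two numbers are different.

For large $N$, the sign of a block is thus a continuous function on the closure of the set of initial points of blocks. This closure is invariant under $F^N$, and every sequence of signs occurs. It is a horseshoe, contrary to our assumption. ∎

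Let $C_\rho\subset M_\rho$ be the set of limit points of $M_{\rho'}$ as $\rho'\uparrow\rho$.

**Lemma 3.** *$C_\rho$ is an invariant continuous graph over the circle. For $\rho'<\rho$ the graph $C_{\rho'}$ lies strictly below $C_\rho$, and it converges uniformly to $C_\rho$ as $\rho'\uparrow\rho$.*

*Proof.* Consider two minimizing orbits with the same $\theta_0$ and different $I_0$. They keep equal angles until the upper one jumps, and it then jumps strictly farther. The same holds backward. So the upper orbit is behind at some negative time and ahead at some positive time. If it had the smaller rotation number, it would later fall behind again, contradicting Lemma 1(a). Hence $M_{\rho'}$ lies strictly below $M_\rho$.

Suppose two points of $C_\rho$ lay on one vertical. Approximate the upper one in $M_{\rho'}$ and the lower one in $M_{\rho''}$, with $\rho'<\rho''<\rho$. The strict inequalities at the two finite times persist, and we reach the same contradiction.

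Thus $C_\rho$ is a compact graph, over the whole circle by Lemma 2, and is therefore continuous. Every limit point of $C_{\rho'}$ as $\rho'\uparrow\rho$ belongs to $C_\rho$, which gives the convergence. ∎

### D. The second variation

We propagate tangent vectors $(\xi_j,\pi_j)=(\delta\theta_j,\delta I_j)$ along an orbit by $DF$ when $y_j>0$, and by the identity when $y_j=0$. This includes the grazing steps. We call it the *frozen* linearization.

**Lemma 4.** *Consider a minimizer with positive jumps.*

*(a) If step $0$ is grazing and $(\xi_0,\pi_0)=(1,G'(\theta_0))$, then $\xi_j>0$ for all $j\le0$.*

*(b) If $(\xi_0,\pi_0)=(0,-1)$ and $i<0$ is the last step before $0$ with $y_i>0$, then $\xi_j>0$ for all $j\le i$.*

*Proof.* Take finitely supported variations $(w_j)_{j\le0}$ such that $w_{j+1}=w_j$ whenever $j<0$ and $y_j=0$. In case (b) require also $w_0=0$. Put

$$
Q(w)=\sum_{j<0,\ y_j>0}\big(h_{\theta\theta}w_j^2+2h_{\theta u}w_jw_{j+1}+h_{uu}w_{j+1}^2\big)-G'(\theta_0)w_0^2 ,
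$$

where the last term is absent in case (b).

Since $Q$ is even, we may assume $w_0\le0$. The variation then opens a jump $-w_0$ at step $0$, at the cost

$$
-G(\theta_0)w_0-\tfrac12G'(\theta_0)w_0^2+O(|w_0|^3).
$$

The linear term cancels the boundary term $I_0w_0$ from the earlier steps. Minimality therefore gives $Q\ge0$.

In case (b), $\xi_i=-1/h_{\theta u}>0$. In either case, suppose that going backward we first meet $\xi_l\le0<\xi_{l+1}$. Then $y_l>0$. Let $w_j=\xi_j$ for $j>l$ and $w_j=0$ for $j\le l$. The terms of the sum with $j>l$ equal $\xi_{j+1}\pi_{j+1}-\xi_j\pi_j$ and telescope. This leaves

$$
Q(w)=-h_{\theta u}\,\xi_l\,\xi_{l+1}\le0 .
$$

So $w$ lies in the kernel of $Q$. But consider the variation which shifts only the points after the previous positive jump, up to and including $\theta_l$. Its pairing with $w$ is $h_{\theta u}\xi_{l+1}\ne0$, a contradiction. ∎

### E. The passage near a periodic orbit

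We shall contradict Lemma 4(a) by following a grazing orbit backward past a periodic orbit. The periodic orbit may be degenerate, so we need a local statement which covers that case too.

Let $f:(t,p)\mapsto(t',p')$ be an analytic area-preserving map fixing the origin, with $\partial t'/\partial p<0$. Let $S(t,t')$ be its generating function, so that $p=S_t$ and $p'=-S_{t'}$. Assume that

$$
S(t,t)\ge S(0,0). \tag{7}
$$

The orbits in the next lemma are assumed to stay in a sufficiently small neighborhood of the origin.

**Lemma 5.**

*(a) There is a curve $p=\psi(t)$, $0\le t\le t_*$, starting at the origin, of class $C^3$ and analytic for $t>0$, which $f$ maps into itself by $t\mapsto g(t)\le t$. Either $0<g'(0)<1$, or $g'(0)=1$ and $g$ is concave.*

*Given an analytic curve $p=\gamma(t)$ through the origin, $\psi$ can be chosen so that either $\gamma=\psi$, or $\gamma-\psi=at^m+O(t^{m+1})$ with $a\neq0$ and $m\geq1$. This expansion may be differentiated.*

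*(b) An orbit tending to the origin with $t_i$ positive and strictly decreasing lies on this curve.*

*(c) Put $\eta=p-\psi(t)$. If an orbit has $t_0>\dots>t_{N-1}>0\ge t_N$, then $\eta_0>0$. If moreover a tangent vector at the initial point satisfies*

$$
\frac{\delta\eta}{\eta}\ge\frac32\,\frac{\delta t}{t}>0, \tag{8}
$$

*then $\delta t_i\le0$ for some $i\le N$.*

*Proof.* (a) Put $s=(t+t')/2$ and $d=t-t'$. Subtracting a function of $t$ from $p$ removes the term of $S$ linear in $d$. Up to a constant,

$$
S=V(s)+\tfrac12d^2D(s,d),\qquad V(0)=0,\qquad V\ge0 .
$$

The twist condition $S_{tt'}<0$ gives $D(0,0)>V''(0)/4\ge0$. We rescale $p$ so that $D(0,0)=1$.

If $V\equiv0$, take $\psi=0$ and $g(t)=t$. If $V''(0)>0$, the trace of $Df(0)$ exceeds $2$, and we take the analytic stable curve. It is not vertical, because of the twist.

There remains the case $V=\frac12z_0^2s^{2\nu}+\cdots$ with $\nu\ge2$ and $z_0>0$. Such invariant curves are known [15]; we construct the one we need. In the variable $z=p/t^\nu$ the map is

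$$
t'=t-t^\nu(z+O(t)),\qquad z'=z+\nu t^{\nu-1}(z^2-z_0^2)+O(t^\nu).
$$

It has a formal invariant curve $z=z_0+z_1t+\cdots$, because $z_i$ enters the invariance equation at order $t^{\nu-1+i}$ with the nonzero factor $(2\nu+i)z_0$. Let $\zeta$ be its truncation at an order $M\ge4$, and write $z=\zeta(t)+t^Mw$. For $|w|\le1$,

$$
t'=t-t^\nu(z_0+O(t)),\qquad w'=w+t^{\nu-1}\big[(2\nu+M)z_0w+O(t)\big].
$$

Let $t$ lie in the complex sector $0<|t|<t_*$, $|\arg t|<\pi/4\nu$, with $t_*$ small. Then $t'$ lies in the same sector. On $|w|=1$ we have $|w'|>1$ and $|w'-w|<1$.

Let $\sigma$ be a holomorphic map from the sector to the closed unit disc. By Rouché's theorem, the equation $w'=\sigma(t')$ has exactly one root $w$ in the disc, and this root is holomorphic in $t$. We obtain a continuous operator on the set of such maps which are real for real $t$. This set is convex, and compact by Montel's theorem. The Schauder–Tychonoff theorem gives a fixed point $\sigma$.

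Take $\psi=t^\nu(\zeta+t^M\sigma)$. Cauchy's estimates give its smoothness at $0$, and also $g''<0$ for small $t>0$. If the Taylor series of $\gamma$ is the formal invariant curve, then $\gamma$ is invariant and we take $\psi=\gamma$. Otherwise we choose $M$ beyond the first order at which the two series differ.

(b) By the invariance of the curve,

$$
t'=g(t)-\tau(t,\eta)\,\eta,\qquad \eta'=e(t,\eta)\,\eta, \tag{9}
$$

where the second formula applies when $t'>0$. The functions $\tau$ and $e$ are bounded away from $0$, positive, and have bounded derivatives up to order two. Area preservation gives $e(t,0)=1/g'(t)\ge1$.

If $\eta_0>0$, then $\tau\eta_i\le t_i-t_{i+1}$, so $\sum\eta_i<\infty$. Since $e\ge1-O(\eta)$, the numbers $\eta_i$ cannot tend to $0$.

If $\eta_0<0$, then $\tau|\eta_i|<t_i-g(t_i)=O\big(t_i(1-g'(t_i))\big)$. Hence $e\ge1$ along the orbit, and again $\eta_i$ cannot tend to $0$. So $\eta_0=0$.

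(c) If $\eta_0\le0$, eq. (9) keeps $\eta\le0$ and $t>0$ at every step. So $\eta_i>0$ for all $i<N$.

Put $\epsilon_i=\eta_i+t_i$ if $g'(0)<1$, and $\epsilon_i=\eta_i$ otherwise. We have $\tau\eta_i\le t_i-t_{i+1}$, and $\eta_{N-1}=O(\eta_{N-2})$ if $N\ge2$. If $g'(0)<1$, the $t_i$ decrease geometrically. Therefore

$$
\sum_{i<N}\epsilon_i=O(t_0+\eta_0). \tag{10}
$$

Let $R=\delta t/t$ and $L=\delta\eta/\eta$, and suppose both are positive. Note that $\partial_t\ln e=-g''/g'+O(\eta)$. In the concave case we have $g''\le0$ and $tg'\le g$. In the other case $tg'=g\,(1+O(t))$. Differentiating eq. (9) gives in both cases, with a constant $K$,

$$
L'\ge L-K\epsilon(L+R),\qquad \delta t'\le(1+K\epsilon)\,gR-(1-K\epsilon)\,\tau\eta L .
$$

As long as $L\ge\frac54R$, the second inequality implies

$$
\delta t'\le(1+K\epsilon)R\,(g-\tau\eta)=(1+K\epsilon)R\,t' . \tag{11}
$$

So while $\delta t$ and $t$ remain positive, the ratio $L/R$ loses at most a factor $1-O(\epsilon_i)$ at step $i$. By eqs. (8) and (10), it stays above $5/4$. At the last step $t'\le0$, and eq. (11) gives $\delta t'\le0$. ∎

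### F. Proof of Theorem 1

Fix a rational $\rho=\ell/q$ in $(\alpha,\alpha+A'(c_0))$. Put $C=C_\rho$ and $C_n=C_{\rho_n}$, where $\rho_n\uparrow\rho$. On each of these graphs $F$ acts as an increasing circle homeomorphism.

Every orbit on $C_n$ satisfies

$$
\theta_{j+q}<\theta_j+\ell , \tag{12}
$$

and the weak inequality holds on $C$. So every orbit on $C$ is periodic, or converges in backward time to a periodic orbit from the left.

The graph $C$ has points above $\Gamma$, because $\rho>\alpha$. It has points below $\Gamma$, because $I_*<\max G$. Take the right end point of a maximal interval on which $C$ is above $\Gamma$. Let $\bar\theta$ be the orbit on $C$ through this point at time $0$, and let $\theta^*$ be its backward periodic limit.

Call a time $j$ *exceptional* if $\theta^*$ grazes at step $j$ and $C$ has points above $\Gamma$ arbitrarily close to $\theta_j^*$ on the left.

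**Choice of grazing orbits.** We choose orbits $\theta^n$ on $C_n$ as follows.

*Case 1: there is no exceptional time.* Then $\bar\theta\ne\theta^*$. Let $\theta_0^n$ be the largest angle below $\bar\theta_0$ at which $C_n$ meets $\Gamma$. By Lemma 3 it exists for large $n$ and tends to $\bar\theta_0$.

*Case 2: there are exceptional times.* For each exceptional $j$, let $b_j^n$ be the largest angle below $\theta^*_j$ at which $C_n$ meets $\Gamma$. Again it exists for large $n$, and it tends to $\theta_j^*$. Consider the orbits on $C_n$ which pass through $b^n_j$ at an exceptional time $j\le0$. They are totally ordered, and by eq. (12), replacing $j$ by $j-q$ moves the orbit to the left. So there is a rightmost one, with $-q<j\le0$, and we call it $\theta^n$.

Pass to a subsequence and shift time so that this $j$ is $0$. Then

$$
\theta^n_i\ge b_i^n\quad\text{for every exceptional } i<0 . \tag{13}
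$$

In this case we redefine $\bar\theta$ to be $\theta^*$.

In both cases $\theta^n$ grazes at step $0$, $\theta_0^n<\bar\theta_0\le\theta_0^*$, and $\theta^n\to\bar\theta$. Since $\rho_n<\rho$, there is a first backward time $-N_n$ at which $\theta^n$ reaches or passes $\theta^*$.

**The pattern of collisions.** Choose $J\ge0$ such that $\bar\theta_j$ is very close to $\theta^*_j$ for all $j\le-J$. In Case 2 any $J$ will do. We claim that, for large $n$ and $-N_n\le j<-J$, the orbit $\theta^n$ is close to $\theta^*$ and has a positive jump exactly when $\theta^*$ has one.

Indeed, $\theta_j^n-\theta_j^*$ is negative for $j>-N_n$, and by eq. (12) it increases when $j$ is lowered by $q$. It therefore stays small. The momenta are close because $C_n\to C$, and closeness at time $-N_n$ follows by continuity.

If $y_j^*>0$, closeness gives a positive jump for $\theta^n$. If $y_j^*=0$, then

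$$
\theta^n_j\le\theta^n_{j+1}-\alpha<\theta^*_{j+1}-\alpha=\theta_j^*.
$$

At such a point $C_n$ is not above $\Gamma$. For nonexceptional $j$ this holds because $C_n$ lies below $C$, and for exceptional $j$ it follows from eq. (13). The claim is proved.

In this range of times, $\theta^n$ therefore obeys the analytic maps obtained by fixing the pattern of collisions of $\theta^*$.

Moreover $N_n\to\infty$. In Case 1 this follows by continuity. In Case 2, for each fixed $j\ge-N_n$,

$$
\theta^n_j-\theta^*_j=(\xi_j+o(1))(\theta_0^n-\theta_0^*)<0
$$

by Lemma 4(a) applied to $\theta^*$. Passing to a subsequence and increasing $J$ by less than $q$, we may assume $N_n\equiv J\pmod q$.

**The local map.** Put $t=\theta^*_{-J}-\theta$ and $p=I^*_{-J}-I$. Let $f$ be the composition of $q$ backward steps with the pattern of $\theta^*$, followed by the translation of $\theta$ by $\ell$. Lemma 4(b) gives $\partial t'/\partial p<0$.

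The generating function of $f$ is the action $\sum h_j$ of the corresponding segment of $q$ steps, plus $I^*_{-J}(t-t')$. It satisfies eq. (7), since otherwise many repetitions of a nearby closed segment would have less action than $\theta^*$. Thus Lemma 5 applies. The $f$-orbit of $\theta^n$ is of the kind considered in Lemma 5(c), and so it starts with $\eta>0$.

Parametrize $\Gamma$ by the distance $s$ to the left of $\bar\theta_0$, and carry it back to time $-J$. In Case 1 we use $F^{-J}$, and in Case 2 the maps with fixed pattern. The orbit $\theta^n$ corresponds to a value $s_n\to0$. The derivative in $s$ gives a tangent vector along $\theta^n$ whose component $\delta t$ is the $\xi_j$ of Lemma 4(a). Hence

$$
\delta t>0\quad\text{at all these backward times.} \tag{14}
$$

We now show that this vector satisfies eq. (8).

*Case 1.* Each backward collision depends analytically on $u$ and $\sqrt{I'-G(u)}$. By induction on the $J$ steps, the transported curve is given by convergent Puiseux series in $s$, with a pattern of collisions that is constant for small $s>0$. Its derivative therefore does follow the frozen linearization.

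The end point $s=0$ has $t>0$. Since no time is exceptional, its backward orbit obeys $f$, so it lies on the curve $\psi$ by Lemma 5(b). As $\psi$ is analytic there, $\eta(s)$ is a Puiseux series. It satisfies $\eta(0)=0$ and $\eta(s_n)>0$. Hence $\delta\eta/\eta\sim m/s$ for some $m>0$, whereas $\delta t/t=o(1/s)$. So eq. (8) holds for large $n$.

*Case 2.* By Lemma 4(a) for $\theta^*$, the transported curve is an analytic graph $p=\gamma(t)$ through the origin. Choose $\psi$ as in Lemma 5(a). Since $\eta(s_n)>0$, on this curve we have $\eta=at^m+O(t^{m+1})$ with $a>0$.

Suppose $m=1$. The linearization at the origin is

$$
(\delta t,\delta\eta)\mapsto\big(g'(0)\,\delta t-\tau(0,0)\,\delta\eta,\ \delta\eta/g'(0)\big),\qquad g'(0)\le1 .
$$

Its iterates make $\delta t$ negative, contradicting Lemma 4(a) for $\theta^*$. So $m\ge2$. The ratio of $\delta\eta/\eta$ to $\delta t/t$ tends to $m$, and again eq. (8) holds for large $n$.

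In both cases Lemma 5(c) contradicts eq. (14). Under assumption (6), therefore, the strip $0\le I<I_*$ contains a horseshoe.

For irrational $\alpha$, eq. (6) holds however small $I_*$ is chosen. This proves the first part of the theorem.

The generating function (3) depends analytically on the parameters. Hence $I_*$, $c_0$ and $\delta$ can be chosen constant near any given parameter value. A compact set is covered by finitely many such neighborhoods. On each of them $\alpha$ is bounded, so only finitely many rational values violate eq. (6). This proves the second part. ∎

## III. The Lyapunov Exponent

We now consider $\lambda_{\max}$ versus $k_1/k_2$, for any $E>E_c$. Let $\langle\cdot\rangle$ be the mean over the energy surface with respect to the normalized Liouville measure, and put

$$
\kappa=\frac{\max\omega_i}{\min\omega_i},\qquad \Omega^2=\frac{k_1+k_2}{m_1+m_2}.
$$

**Theorem 2.** *At every energy $E>E_c$,*

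$$
\langle\lambda_{\max}\rangle\le\frac{\omega_1\omega_2}{\pi\Omega}\Big(\ln3\kappa+\frac12\Big). \tag{15}
$$

*Proof.* In the coordinates $\mathbf q=(\sqrt{m_1}(x_1+b),\sqrt{m_2}(x_2-b))$, a particle of unit mass is reflected from a straight wall. Let $\mathbf n$ be the unit normal and $\mathcal R$ the reflection. Free flight preserves the norm

$$
\|\delta\|^2=|\delta\mathbf p|^2+\sum_i\omega_i^2\,\delta q_i^2 .
$$

Taking into account the shift of the collision time, a collision acts on tangent vectors by

$$
\delta\mathbf q\mapsto\mathcal R\,\delta\mathbf q,\qquad \delta\mathbf p\mapsto\mathcal R\,\delta\mathbf p+\frac{2(\mathbf n\cdot\mathbf F)(\mathbf n\cdot\delta\mathbf q)}{\mathbf n\cdot\mathbf p}\,\mathbf n ,
$$

where $\mathbf F$ is the force and $\mathbf p$ the incoming momentum. We have $|\mathbf F|\le\sqrt{2E}\max\omega_i$ and $|\delta\mathbf q|\le\|\delta\|/\min\omega_i$. With $E_\perp=(\mathbf n\cdot\mathbf p)^2/2$, the collision thus multiplies the norm by at most

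$$
\kappa\big(1+2\sqrt{E/E_\perp}\big)\le3\kappa\sqrt{E/E_\perp}.
$$

The flux of the measure $\delta(H-E)\,d\mathbf q\,d\mathbf p$ into the wall is the area element of the phase plane along the wall. The potential there is harmonic, with minimum $E_c$ and frequency $\Omega$. The flux is therefore $(2\pi/\Omega)\,dE_\perp$ on $0<E_\perp<E-E_c$. It is finite, so almost every orbit has finitely many collisions in finite time, none of them grazing.

Without the wall, the energy surface would have measure $4\pi^2E/\omega_1\omega_2$. The allowed region contains at least half of it, by the symmetry $\mathbf q\to-\mathbf q$. The ergodic theorem now gives

$$
\langle\lambda_{\max}\rangle\le\frac{\omega_1\omega_2}{2\pi^2E}\cdot\frac{2\pi}{\Omega}\int_0^{E}\ln\Big(3\kappa\sqrt{E/E_\perp}\Big)\,dE_\perp ,
$$

which is eq. (15). ∎

For the parameters of Ref. [4], namely $m_1=m_2=k_2=1$ and $k_1\ge1$, we have $\omega_1\omega_2/\Omega<\sqrt2$. Hence

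$$
\langle\lambda_{\max}\rangle<0.23\,(\ln k_1+3.2). \tag{16}
$$

Since $\lambda_{\max}\ge0$, for any fixed $\beta>0$ the initial conditions with $\lambda_{\max}\ge\beta k_1$ fill at most a fraction $0.23(\ln k_1+3.2)/\beta k_1$ of the energy surface.

## IV. Discussion and Conclusion

We have proved that, for every irrational ratio of frequencies, the topological entropy of two colliding harmonic oscillators becomes positive as soon as the energy exceeds $E_c$. It remains positive as long as collision-free tori exist. In the units of Ref. [4] and for $k_1>1$, this is the range

$$
\frac{2k_1}{k_1+1}<E<2k_1 .
$$

It contains the four cases $k_1=3,8$ and $E=2,5$ whose Poincaré sections were computed there.

The theorem also covers all rational ratios of sufficiently large denominator. Some exception is unavoidable, since for $\omega_1=\omega_2$ the centre of mass separates and the system is integrable at all energies.

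The law $\lambda_{\max}=\beta k_1/k_2$ may fit a limited range of parameters. By eq. (16), it cannot persist for large $k_1/k_2$ on any fixed fraction of the energy surface, at any energy.

Several questions are not settled here. Our proof of chaos needs a grazing torus, and so does not apply for $E\ge E_+$. It does not decide the exceptional rational ratios, such as the small integer ratios for which Ref. [4] found regular sections near $E_c$. It also does not show that the chaotic orbits have positive Liouville measure, and we have not treated the quantum problem.

## References

[1] Ya. G. Sinai, Russ. Math. Surveys **25**(2), 137 (1970).

[2] S. Marò, *Chaotic dynamics in an impact problem*, arXiv:2004.09948; J. Lamas and S. Marò, *Breaking of invariant curves: from the Fermi–Ulam map to the breathing circle billiard*, arXiv:2605.19493.

[3] I. De Blasi, A. Takeuchi and S. Terracini, *Chaotic Boltzmann's billiard systems at positive energy*, arXiv:2509.17132; S. Baranzini and S. Terracini, *Analytic rigidity and symbolic dynamics for two-centre billiards*, arXiv:2609.02310.

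[4] Q.-R. Zheng, G. Su and D.-H. Zhang, *Classical and quantum chaotic behaviors of two colliding harmonic oscillators*, arXiv:chao-dyn/9512001.

[5] A. B. Nordmark, J. Sound Vib. **145**, 279 (1991).

[6] S. Kryzhevich, *Smale horseshoe and grazing bifurcation in impact systems*, arXiv:1106.4344.

[7] M. Pnueli and V. Rom-Kedar, *Near tangent dynamics in a class of Hamiltonian impact systems*, arXiv:2110.11637.

[8] H. Lamba, Physica D **82**, 117 (1995); arXiv:chao-dyn/9310004.

[9] M. Hénon and J. Wisdom, Physica D **8**, 157 (1983).

[10] S. B. Angenent, in *Twist Mappings and Their Applications*, IMA Vol. Math. Appl. **44** (Springer, New York, 1992), p. 1.

[11] V. Bangert, Dynamics Reported **1**, 1 (1988).

[12] J. N. Mather, Bol. Soc. Brasil. Mat. **21**, 59 (1990).

[13] J. N. Mather, Ann. Inst. Fourier **43**, 1349 (1993).

[14] R. S. MacKay and I. C. Percival, Commun. Math. Phys. **98**, 469 (1985).

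[15] C. Cufí-Cabré and E. Fontich, *Differentiable invariant manifolds of nilpotent parabolic points*, arXiv:2010.02790.
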